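# A sharp condensation threshold and the statistics of the richest players in rich-biased money exchange games

Claude

*Autonomous unpublished manuscript*

## Abstract

Condensation is well understood in mass transport models whose steady state factorizes, but much less is known when it does not. One such case is the rich-biased money game, in which the wealthier of two players wins a unit of money with probability $\phi>1/2$. Mean-field arguments and simulations indicate that this game has a Pareto tail, and that one player absorbs the excess when money is abundant. Here we solve the large-$N$ limit of its steady state without any closure assumption. We prove that mean-field theory describes the bulk of the $N$ players, with an error that vanishes uniformly in the total money $M$. We then locate the condensation transition at $M_c=\kappa N\ln(AN)$, with explicit constants $\kappa$ and $A$, and show that its width is of order $N$. The joint law of the largest fortunes is obtained inside this window and everywhere above it. In the condensed phase, the winner owns $M-M_c$ up to a log-Gamma fluctuation of order $N$, and the next largest fortunes are distributed as the merger times of Kingman's coalescent. The proof maps the ranked fortunes onto colliding particles and shows that these equilibrate to an ideal gas, although the game violates detailed balance.

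## I. Introduction

In the Bennati-Drăgulescu-Yakovenko game, randomly chosen players pass single units of money to one another [1]. When the direction of each transfer is unbiased, the dynamics is reversible and the Boltzmann distribution of money can be established rigorously [2,3].

Miao, Blom and Makarov [4] let the richer partner win with probability $\phi>1/2$, which breaks detailed balance. Their mean-field theory predicts a minimal fraction $p_c$ of broke players and a Pareto law $p_m\simeq\kappa/m^2$. In simulations with finitely many players they also found a winner-takes-all state, which that theory misses. More recently, Igoshin, Makarov and Morozov [5] extended the Pareto law to a broad class of biases. By cutting it off at $m\simeq\kappa N$, they estimated that ordinary players can hold $\kappa\ln N+O(1)$ units each, with the excess going to a single "dragon king". This estimate is supported by simulations. It leaves open the position of the transition within a range of order $N$, its shape, and the fluctuations of the largest fortunes.

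Rigorous treatments of condensation usually begin with a factorized steady state [6,7], and none is available here. Moreover, the drifts of neighboring top-ranked players differ by only $O(1/N)$, while their common drift fluctuates with the number of broke players. A law of large numbers alone cannot resolve them.

Here we determine the threshold, including its term of order $N$, and the limiting joint distribution of the largest fortunes. The results hold for the game of Ref. [4] and for the step-rule game of Ref. [5]. We use differences of ranked fortunes, from which the common drift cancels, and compare them with an equilibrium gas. The choice of gas is suggested by rank-based diffusions and their exponential stationary gaps [8,9,10]; see Ref. [11] for the related picture of elastic collisions. The comparison adapts the $L^1$ contraction method for conservation laws [12,13], which was used for particle systems in Ref. [14].

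Section II defines the game and states the results. Section III introduces the ranked coordinates. Section IV analyzes the mean-field equations, and Section V proves that they describe the bulk. Section VI compares the richest players with an ideal gas, Section VII derives the transition, and Section VIII concludes. Four supporting estimates are proved in the Supplementary Material.

## II. Model and results

A total of $M\ge1$ units is shared by $N$ players, and $\rho=M/N$. Every pair meets at rate $1/N$, which gives the same steady state as choosing one pair per step. The rules are:

- If both players are solvent, one unit is transferred. The richer player receives it with probability $\phi\in(1/2,1)$, and ties are settled by a fair coin.
- If exactly one is broke, that player receives a unit with probability $q\in[1-\phi,1]$. Otherwise nothing happens.
- If both are broke, nothing happens.

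Reference [4] has $q=1$, and the step rule of Ref. [5] has $q=1-\phi$. The chain is irreducible, and $\langle\cdot\rangle$ denotes the average over its steady state.

We write $x_1\ge\dots\ge x_N$ for the ranked fortunes and $G_m$ for the fraction of players with at least $m$ units. Set

$$\eta=2\phi-1,\qquad p_c=\frac{\eta}{q+\eta},\qquad \kappa=\frac{\phi(1-p_c)}{\eta}.\tag{1}$$

Thus $\kappa=1/(2\eta)$ for the game of Ref. [4] and $\kappa=(1-\phi)/\eta$ for that of Ref. [5]. Define a positive sequence $g^*_m$ and a constant $A$ by

$$g_1^*=1-p_c,\qquad g^*_m-g^*_{m+1}=\frac{g_m^{*2}+g_{m+1}^{*2}}{2\kappa},\tag{2}$$

$$A=\lim_{m\to\infty}g_m^*\exp\Big(\frac1\kappa\sum_{l\le m}g_l^*\Big).\tag{3}$$

The threshold and the scaled distance from it are

$$M_c=\kappa N\ln(AN),\qquad \theta_N=\exp\Big(-\frac{M-M_c}{\kappa N}\Big).\tag{4}$$

**Theorem 1.** *The mean-field equations have a unique steady state $g^{(\rho)}$ with mean $\rho$. There are $C,c>0$ such that, for all $N\ge2$, $M$ and $m$,*

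$$\big\langle|G_m-g_m^{(\rho)}|\big\rangle\le CN^{-c}.\tag{5}$$

**Theorem 2.** *Let $N\to\infty$, with $M$ chosen so that $\theta_N\to\theta\in[0,\infty]$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and let $\Gamma_0=0$.*

*(a) Below the window ($\theta=\infty$), $x_1/N\to0$ in probability.*

*(b) Inside the window ($0<\theta<\infty$), jointly in distribution for $j\ge1$,*

$$\frac{x_j}{\kappa N}\Rightarrow\sum_{i\ge j}\frac1i\ln\frac{\theta+\Gamma_i}{\theta+\Gamma_{i-1}}.\tag{6}$$

*In particular, $\mathbb P(x_1-x_2>\kappa Nt)\to\exp[-\theta(e^t-1)]$ for $t\ge0$.*

*(c) Above the window ($\theta=0$), $[x_1-(M-M_c)]/(\kappa N)$ converges to a random variable with density $\exp(2w-e^w)$, $w\in\mathbb R$. Jointly for $j\ge2$,*

$$\frac{x_j}{\kappa N}\Rightarrow\sum_{i\ge j}\frac{E_i}{i(i-1)},\tag{7}$$

*where the $E_i$ are independent exponential variables of mean one.*

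Together, these cases show that $x_1=(M-M_c)_++O(N)$ in probability, with no restriction on $M$.

Below, $u_\pm=\max(\pm u,0)$ and $N$ is large. The constants $C,c$ may change from line to line but never depend on $N$ or $M$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $N$, uniformly in $M$. We fix a smooth nondecreasing function $\zeta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

## III. Ranked fortunes move as colliding particles

When two tied players trade, the new ranked configuration does not depend on who wins. We may therefore treat the one with the smaller index as the richer.

Let $\mathcal L$ be the generator of the ranked process, so that $\langle\mathcal LF\rangle=0$ for every $F$. Let $\tilde{\mathcal L}$ be the same operator without re-sorting after the transfer. For these unsorted jumps, $Q(f,g)$ denotes the rate-weighted sum of $\Delta f\,\Delta g$.

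A solvent player of rank $i$ has drift

$$\tilde{\mathcal L}x_i=-D-\frac{\eta(2i-1)}N,\qquad D=q(1-G_1)-\eta G_1=(q+\eta)(g_1^*-G_1).$$

To remove the common drift $D$, introduce

$$T_j=\sum_{i\le j}(x_i-x_{j+1}),\qquad S_j=\frac{M-T_j}N,\qquad w_j=\frac1{j(j+1)},\tag{8}$$

with $T_0=0$. The same linear formulas apply to unsorted vectors. For a sorted vector, $NS_j=\sum_i\min(x_i,x_{j+1})$ is the money left after capping all fortunes at $x_{j+1}$. Also, $T_j-T_{j-1}=j(x_j-x_{j+1})\ge0$.

The coefficients of $T_j$ sum to zero, and their squares sum to $j(j+1)$. Hence, whenever $x_{j+1}>0$,

$$w_j\tilde{\mathcal L}T_j=\frac\eta N,\qquad w_jQ(T_j,T_j)=G_1+q(1-G_1)=2\eta\kappa-\frac{1-q}{q+\eta}D.\tag{9}$$

The $T_j$ thus behave as particles of mass $w_j$ in a uniform field. At $D=0$ their barometric factor is $e^{T_j/\kappa N}$.

Re-sorting acts as an elastic collision. To quantify this, define a *comparison at $j$* as the operation that puts entries $j$ and $j+1$ in decreasing order.

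**Lemma 1.** *Let $x,x'$ be sorted real vectors. Form $z,z'$ by raising at most one entry and lowering at most one entry of each by one unit. Apply comparisons to both vectors simultaneously.*

*(a) Both can be sorted using each position at most twice. Throughout, $T_j$ stays within $2j$ of its value in $x$, or in $x'$, respectively. A comparison at $j$ changes only $T_{j-1}$ and $T_j$, and does not lower $T_j$.*

*(b) Let $\Psi(t,t')$ be smooth, with $\partial_t\partial_{t'}\Psi\le0$. A comparison at $j\ge2$ raises $\sum_{l=j-1}^jw_l\Psi(T_l(z),T_l(z'))$ by at most $C(B_j+B_j')$. Here $B_j$ bounds the third derivatives containing $\partial_t$ on the strip $|t-T_j(x)|\le6j$, and $B'_j$ is the analogous bound for $t'$.*

*(c) If in addition $\Psi=0$ for $|t-t'|\le2$, a comparison at $1$ does not raise $\Psi(T_1(z),T_1(z'))$.*

Equation (9) and Lemma 1 give preliminary bounds that hold for every $M$.

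**Lemma 2.** *(a) $\langle G_m\rangle\le Cm^{-1/2}$ for $m\le N$.*

*(b) There is a constant $C_0$ such that, for each fixed $\tau\in(0,1/5]$, we have $S_{2\lceil N^{1-\tau}\rceil}\le C_0\tau\ln N$ w.o.p.*

These lemmas are proved in Supplementary Sections A and B.

## IV. Mean-field theory: steady states carry no current

The $NG_m$ richest players gain and lose units at the respective total rates

$$N\big[\phi G_1G_m-\tfrac\eta2G_m^2\big]-\tfrac12G_m,\qquad N\big[(\phi G_1+D)G_m+\tfrac\eta2G_m^2\big]-\tfrac12G_m.$$

The money per player above level $m\ge1$, namely $h_m=\sum_{l>m}G_l$, therefore obeys

$$\begin{aligned}\mathcal Lh_m&=J_m(G)-\frac{G_m-G_{m+1}}{2N},\\ J_m(G)&=\phi G_1(G_m-G_{m+1})-DG_{m+1}-\tfrac\eta2(G_m^2+G_{m+1}^2).\end{aligned}\tag{10}$$

Put $J_0=0$ and $R_m=J_{m-1}-J_m$. Then $\mathcal LG_m=R_m(G)+O(1/N)$. Averaging Eq. (10) and summing over $m\ge\ell$ gives

$$\langle Dh_\ell\rangle\le\langle G_\ell\rangle.\tag{11}$$

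The mean-field balance conditions of Refs. [4,5] read $R_m=0$ for all $m$, which is equivalent to $J_m=0$ for all $m$. We call a positive solution $g$ a *profile*, and write $b$ for its value of $D$. Given $g_1\in(0,1)$, it is determined by

$$(\phi g_1+b)g_{m+1}+\tfrac\eta2g_{m+1}^2=\phi g_1g_m-\tfrac\eta2g_m^2.\tag{12}$$

The right side increases with $g_1$ and with $g_m\in[0,g_1]$. The coefficient $\phi g_1+b=(1-\phi)g_1+q(1-g_1)$ is positive and nonincreasing in $g_1$. By induction, each $g_m$ increases continuously with $g_1$. The fixed points of Eq. (12) are $0$ and $-b/\eta<g_1$, so $g_m$ decreases with $m$ to $b_-/\eta$.

The profile with $b=0$ is $g^*$. Equation (2) gives

$$\frac1{g^*_{m+1}}-\frac1{g^*_m}=\frac1{2\kappa}\Big(\frac{g^*_m}{g^*_{m+1}}+\frac{g^*_{m+1}}{g^*_m}\Big)\ge\frac1\kappa.$$

Hence $g_m^*\le C/m$ and $g^*_{m+1}/g^*_m=1-O(1/m)$. The difference above is then $1/\kappa+O(m^{-2})$. Consequently the limit $A\in(0,\infty)$ exists, and

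$$g_m^*=\frac\kappa m+O(m^{-2}),\qquad g_m^*\exp\Big(\frac1\kappa\sum_{l\le m}g^*_l\Big)=A+O(1/m).\tag{13}$$

For $b>0$, Eq. (12) yields

$$g_{m-1}-g_m\ge bg_m,\qquad b\sum_{m>\ell}g_m\le g_\ell,\qquad 0\le g_m^*-g_m\le Cmb.\tag{14}$$

The last bound follows from $g_m-g_{m+1}\le g^*_m-g^*_{m+1}+Cb$.

The mean $\sum_mg_m$ thus increases continuously from $0$ to $\infty$ as $g_1$ runs over $(0,g_1^*)$, and it is infinite for larger $g_1$. This defines $g^{(\rho)}$ uniquely. We bound the mean from below using the terms with $m\le b^{-1/2}$, and from above by splitting the sum at $m\simeq1/b$. The result is

$$ce^{-2\rho/\kappa}\le b\le Ce^{-\rho/\kappa}\qquad\text{for }g=g^{(\rho)}.\tag{15}$$

## V. Mean-field theory describes the bulk for any amount of money

On nonincreasing sequences in $[0,1]$, the function $R_m$ is nondecreasing in every $G_l$ with $l\ne m$. Indeed, for $m\ge2$ its derivatives with respect to $G_{m-1}$, $G_{m+1}$ and the $G_1$ in its coefficients are

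$$\phi G_1-\eta G_{m-1},\qquad \phi G_1+D+\eta G_{m+1},\qquad \phi(G_{m-1}-G_m)+(q-1+\phi)(G_m-G_{m+1}).$$

All three are nonnegative. For $m=1$ only the second is needed.

Fix a profile $g$, and put $e_m=(G_m-g_m)_+$ and $\tilde G=g+e$. Integrating these derivatives along the segment from $g$ to $\tilde G$ gives $R_m(\tilde G)\ge-Ce_m$. It also gives

$$R_m(\tilde G)\ge\phi e_1(g_{m-1}-g_m)\qquad\text{if }m\ge2\text{ and }e_m=0.\tag{16}$$

If $e_m>0$, monotonicity gives $R_m(G)\le R_m(\tilde G)$.

Define $\psi$ by $\psi(0)=0$ and $\psi'(r)=\min(1,\sqrt N\,r_+)$. The variable $G_m$ jumps by $1/N$, at a rate below $N$. Taylor's formula and the preceding inequalities therefore yield

$$\mathcal L\psi(G_m-g_m)\le R_m(\tilde G)\mathbf 1_{e_m>0}+CN^{-1/2}\le R_m(\tilde G)+CN^{-1/2}.\tag{17}$$

Here the range $0<e_m<N^{-1/2}$, where $\psi'<1$, is handled by $R_m(\tilde G)\ge-Ce_m$.

Subtracting $J_m(g)=0$ from $J_m(\tilde G)$, we also find

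$$\begin{aligned}J_m(\tilde G)={}&e_1\big[\phi(\tilde G_m-\tilde G_{m+1})+(q+\eta)\tilde G_{m+1}\big]\\&+\phi g_1(e_m-e_{m+1})-be_{m+1}-\tfrac\eta2(\hat e_m+\hat e_{m+1}),\end{aligned}\tag{18}$$

where $\hat e_m=\tilde G_m^2-g_m^2$ lies between $2g_me_m$ and $2e_m$.

Supplementary Section C applies Eqs. (17) and (18) to a profile with $b<0$. The conclusion is that the broke fraction essentially never falls below $p_c$:

$$D\ge-CN^{-1/20}\quad\text{w.o.p.}\tag{19}$$

Now take $b\ge0$ and $\ell_1=\lfloor N^{1/3}\rfloor$. Equation (18) and Lemma 2(a) give $\langle J_{\ell_1}(\tilde G)\rangle\ge-CN^{-1/6}$. Averaging Eq. (17) and summing over the levels from $m+1$ to $\ell_1$, we obtain

$$\langle J_m(\tilde G)\rangle\ge\sum_{m<l\le\ell_1}\langle R_l(\tilde G)\mathbf 1_{e_l=0}\rangle-CN^{-1/6}.$$

Every term of the sum is nonnegative. For $m=0$, Eq. (16) turns this into

$$\sum_{l=2}^{\ell_1}(g_{l-1}-g_l)\langle e_1\mathbf 1_{e_l=0}\rangle\le CN^{-1/6}.\tag{20}$$

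For $m\ge1$, we use $J_m(\tilde G)\le Ce_1+\phi g_1(e_m-e_{m+1})$ and iterate:

$$\langle e_m\rangle\le\frac{Cm}{g_1}\big(\langle e_1\rangle+N^{-1/6}\big),\qquad m\le\ell_1.\tag{21}$$

Set $\alpha=1/120$ and $\beta=\alpha/40$. We distinguish two cases.

**Case A: $\rho\le\alpha\kappa\ln N$.** Let $\epsilon=N^{-\alpha}$ and $g=g^{(\rho+\epsilon)}$. Equations (14) and (15) give $b\ge cN^{-2\alpha}$ and $g_1\ge c\epsilon$.

By Eq. (14), the terms with $g_l<b\epsilon/2$ sum to less than $\epsilon$. Since $\sum_lG_l=\rho$, every configuration has a level $l\le CN^{3\alpha}$ with $G_l<g_l$ and $g_l\ge b\epsilon/2$. If $e_1>0$, then $l\ge2$ and $g_{l-1}-g_l\ge cN^{-5\alpha}$. Equations (20) and (21) now give

$$\langle e_1\rangle\le CN^{-15\alpha},\qquad\langle e_m\rangle\le CmN^{-14\alpha}.$$

Take $\ell=\lfloor N^{6\alpha}\rfloor$. Since $D\ge b-Ce_1$, Eq. (11) implies $b\langle h_\ell\rangle\le C\ell^{-1/2}+C\rho\langle e_1\rangle$. Thus $\langle h_\ell\rangle\le CN^{-\alpha}$, and $\sum_m\langle e_m\rangle\le CN^{-\alpha}$.

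Finally, $\sum_m|G_m-g_m|=2\sum_me_m+\epsilon$, $\sum_m|g_m-g_m^{(\rho)}|=\epsilon$ and $x_1\le\ell+Nh_\ell$. Therefore

$$\sum_m\big\langle|G_m-g_m^{(\rho)}|\big\rangle\le CN^{-\alpha},\qquad\langle x_1\rangle\le CN^{1-\alpha}.\tag{22}$$

**Case B: $\rho>\alpha\kappa\ln N$.** Take $g=g^*$. Equations (19) and (21) give $\langle e_m\rangle\le CmN^{-6\alpha}$.

For $\ell=\lfloor N^{\alpha/2}\rfloor$, Eq. (13) shows that $\rho/3-\sum_{m\le\ell}e_m\le h_\ell\le\rho$. Equation (11) then yields

$$\tfrac\rho3\langle D_+\rangle\le C\ell^{-1/2}+\rho\langle D_-\rangle+C\ell^2N^{-6\alpha}.$$

Hence $\langle|D|\rangle\le CN^{-\alpha/4}$.

Let $\delta_m=\langle G_m\rangle-g_m^*$. Subtracting $J_m(g^*)=0$ from $\langle J_m(G)\rangle=O(1/N)$ gives

$$\delta_{m+1}\ge\delta_m-C\langle e_m+e_{m+1}+|D|\rangle-C/N.$$

Since $\langle|G_m-g^*_m|\rangle=2\langle e_m\rangle-\delta_m$, we arrive at

$$\langle|D|\rangle\le CN^{-10\beta},\qquad\big\langle|G_m-g_m^*|\big\rangle\le Cm^2N^{-10\beta}.\tag{23}$$

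For $m\le N^\beta$, Eqs. (14) and (15) allow us to replace $g^*$ by $g^{(\rho)}$. For larger $m$, both $\langle G_m\rangle$ and $g_m^{(\rho)}$ are $O(N^{-\beta/2})$. Together with Eq. (22), this proves Theorem 1.

## VI. The richest players form an ideal gas

We remain in Case B, where $\theta_N\le CN^{1-\alpha}$. Define

$$Y_j=\frac{S_j}\kappa-\ln(AN)=-\ln\theta_N-\frac{T_j}{\kappa N},\qquad n(y)=\#\{j\ge0:Y_j>y\},\tag{24}$$

and choose

$$\tau=\min\Big(\frac\beta2,\frac{\kappa\beta}{2C_0}\Big),\quad k=4\lceil N^{1-\tau}\rceil,\quad\sigma=N^{-\tau/4},\quad y_1=-(1-\beta)\ln N.$$

Let $U_1<\dots<U_k$ be the order statistics of $k$ independent uniform points in $(0,k)$, and let $U_0=0$. The *gas* consists of the points

$$Y_j'=-\ln(\theta_N+U_j).\tag{25}$$

These are $k$ independent particles with density $e^{-y}$, confined between $y_0=-\ln(\theta_N+k)$ and $Y'_0=Y_0$. Their counting function $n'$ is defined as in Eq. (24).

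To compare the two systems, set

$$\lambda=1-\frac1{\ln N},\qquad\omega(y)=\frac1{1+e^{-\lambda y}},\qquad\hat\omega(y)=\omega\big(\max(y,y_1+1)\big).$$

Note that $\omega(y)\le C\min(1,e^y)$ for $y\ge-2\ln N$.

**Proposition.** *The steady state of the game can be coupled with the gas so that*

$$\langle\Xi\rangle\le CN^{-c},\qquad\Xi=\sum_{j=1}^k|\hat\omega(Y_j)-\hat\omega(Y_j')|.\tag{26}$$

**Step 1: The two systems agree near $y_1$.** Let $y\in[y_1-2,y_1+1]$ and $S=\kappa[y+\ln(AN)]=\kappa\beta\ln N+O(1)$. By the capping interpretation of $S_j$, we have $n(y)=NG_m$, where $m$ is fixed by

$$\sum_{l<m}G_l\le S<\sum_{l\le m}G_l.$$

For a large constant $C_1$, Eq. (23) shows that $\sum_{l\le C_1N^\beta}|G_l-g_l^*|\le N^{-2\beta}$, except with probability $O(N^{-5\beta})$. When this holds, Eq. (13) implies that $m$ is of order $N^\beta$ and that $n(y)=e^{-y}[1+O(N^{-\beta})]$. Otherwise we use $n\le N$.

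For the gas, $n'(y)-1$ is binomial with mean $e^{-y}-\theta_N$. Under any coupling, therefore,

$$\langle|n(y)-n'(y)|\rangle\le CN^{1-2\beta},\qquad\langle n(y)\rangle\le CN^{1-\beta}.\tag{27}$$

**Step 2: A reversible dynamics for the gas.** Through Eqs. (8) and (24), the $Y'_j$ correspond to real numbers $x_1'\ge\dots\ge x'_{k+1}$, defined up to a common shift. Their density is proportional to $e^H$ on the region $Y_k'\ge y_0$, where

$$H=\frac1{\kappa N}\sum_{j\le k}T_j(x')=\frac1{\kappa N}\sum_{i<l}|x_i'-x_l'|.$$

Let each $x_i'$ jump by $\pm1$ at rate $\bar r_i^\pm=\eta\kappa\,e^{\Delta H/2}$, followed by re-sorting. Jumps that leave the region are suppressed. Detailed balance holds for the labeled particles, so the gas is stationary.

Let $\nu_i$ be the number of other entries of $x'$ within distance one of $x_i'$. An allowed jump has rate

$$\bar r_i^\pm=\eta\kappa\exp\Big(\pm\frac{k+2-2i}{2\kappa N}\Big)+O(\nu_i/N).\tag{28}$$

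Supplementary Section D shows that $\langle\nu_i\rangle\le Cik/N$. Hence $\bar\nu_j=w_j\sum_{i\le j}(\nu_i+\nu_{j+1})$ satisfies $\langle\bar\nu_j\rangle\le Ck/N$.

Let $\mathcal G$ be the event on which Eq. (19) holds and

$$\max(Y_{k/2},Y'_{k/2})\le y_1-5,\qquad x'_{k/2}-x'_{k+1}\ge1,\qquad\omega(Y_j')\le\frac{C\ln^2N}j\quad(1\le j\le k).\tag{29}$$

By Lemma 2(b) and Supplementary Section D, $\mathcal G$ holds w.o.p.

On $\mathcal G$, a jump of rank $i\le k/2$ changes $T_k(x')$ by exactly $\pm1$. The downward jumps of these ranks are always allowed. Their upward jumps are all suppressed together, precisely on the event $\mathcal B=\{Y_k'-y_0<1/(\kappa N)\}$, whose probability is $O(k/N)$.

Put $\varepsilon=|D|+k/N+\mathbf 1_{\mathcal B}$, so that $\langle\varepsilon\rangle\le CN^{-\tau}$. Apart from the $\nu_i$ terms, Eq. (28) shows that the drifts of consecutive ranks differ by $(2\eta/N)[1+O(\varepsilon)]$. Writing $T'_j=T_j(x')$, we thus have on $\mathcal G$, for $j<k/2$,

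$$w_j\tilde{\mathcal L}T_j'=\frac\eta N\big[1+O(\varepsilon+\bar\nu_j)\big],\qquad w_jQ(T_j',T_j')=2\eta\kappa+O(\varepsilon).\tag{30}$$

**Step 3: The coupling and a distance between the systems.** For $i\le k+1$, let $r_i^\pm$ be the rate at which player $i$ gains or loses against partners of rank greater than $k+1$. For a solvent player, $r_i^\pm=\eta\kappa+O(|D|+k/N)$.

We perform these transfers together with the corresponding gas jumps at rate $\min(r_i^\pm,\bar r_i^\pm)$. All remaining moves occur separately. From now on $\mathcal L$, $\tilde{\mathcal L}$ and $Q$ refer to this joint process. On $\mathcal G$, for $j<k/2$ with $x_{j+1}>0$,

$$w_jQ(T_j,T_j')=2\eta\kappa+O(\varepsilon).\tag{31}$$

Let $\chi(r)=\zeta(r/\sigma)$. For a weight $v$, define

$$\Psi_v(y,y')=\int v(r)\big[\chi(y-r-\sigma)\chi(r-y')+\chi(y'-r-\sigma)\chi(r-y)\big]dr.$$

The bracket lies in $[0,1]$ and vanishes unless $r$ is between $y$ and $y'$. On that interval it equals one, except within $2\sigma$ of the endpoints. Moreover, $\Psi_v=0$ for $|y-y'|\le\sigma$, and

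$$(\partial_y+\partial_{y'})\Psi_v=\Psi_{v'}.\tag{32}$$

We take $v(r)=\omega(r)\zeta(r-y_1)$, write $\Psi=\Psi_v$, and set

$$F=\sum_{j=1}^kw_j\Psi(Y_j,Y_j').$$

Let $\bar\omega(y)=\omega(y)\mathbf 1_{y>y_1-2}$. Differentiation under the integral gives three properties.

1. The mixed derivative satisfies $\partial_y\partial_{y'}\Psi\le0$.
2. A derivative of order $p\le3$ is bounded by $C\sigma^{1-p}\bar\omega(y)$ if it contains $\partial_y$, and by $C\sigma^{1-p}\bar\omega(y')$ if it contains $\partial_{y'}$.
3. We have $\partial_y^2\Psi=\partial_y\Psi_{v'}-\partial_y\partial_{y'}\Psi\ge-C\omega(y')/\sigma$. This is because $0\le v'\le C\omega$, and the negative term of $\partial_y\Psi_{v'}$ involves only $r<y'$.

Finally, put $W=\sum_{j=1}^k\bar\omega(Y_j)$ and $W'=\sum_{j=1}^k\omega(Y_j')$. On $\mathcal G$ we have $W'\le C\ln^3N$.

**Step 4: The drift of $F$.** We work on $\mathcal G$, where the terms of $F$ with $j\ge k/2$ vanish near the current state.

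Consider re-sorting first. A transfer between two players of rank greater than $k+1$ alters only those $Y_j$ with $x_{j+1}\le x_{k+2}$. These lie below $y_1-5$, so $F$ is unchanged. All other moves have total rate $O(k)$. By Lemma 1 and properties 1 and 2, re-sorting after such a move raises $F$ by at most $C(W+W')/(N^3\sigma^2)$. Hence

$$\mathcal LF\le\tilde{\mathcal L}F+\frac{Ck}{N^3\sigma^2}(W+W').$$

Next expand $\tilde{\mathcal L}F$ to second order. The jumps of $T_j$ and $T_j'$ are at most $k+1$, and their second moments are $O(1/w_j)$. The Taylor remainder therefore obeys the same bound as the re-sorting term.

The coefficients of the expansion are given by Eqs. (9), (30) and (31). If $x_{j+1}=0$, all derivatives containing $\partial_y$ vanish, so Eqs. (9) and (31) are not needed. After multiplication by $\kappa N^2/\eta$, the leading terms form the operator

$$(\partial_y+\partial_{y'})^2-(\partial_y+\partial_{y'}).$$

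By properties 2 and 3, the correction proportional to $D$ in Eq. (9) contributes at most $C(D_-W+D_+W')/\sigma$. The corrections in Eqs. (30) and (31) multiply derivatives containing $\partial_{y'}$.

Since $k/(N\sigma^2)\le C\sigma$ and $D_-/\sigma\le C\sigma$, Eq. (32) gives

$$\frac{\kappa N^2}\eta\mathcal LF\le\sum_j\Psi_{v''-v'}(Y_j,Y_j')+C\sigma(W+W')+\frac{C\varepsilon}\sigma W'+C\sum_j\omega(Y_j')\bar\nu_j.\tag{33}$$

For $r\ge y_1+1$,

$$v''-v'=-\omega'\,[1-\lambda(1-2\omega)]\le-\frac{\omega'}{\ln N}.$$

On $[y_1,y_1+1]$ we have $|v''-v'|\le CN^{\beta-1}$. Since both sequences are ordered, at most $|n(r)-n'(r)|$ indices $j$ have $r$ strictly between $Y_j$ and $Y_j'$. Thus

$$\sum_j\Psi_{v''-v'}(Y_j,Y_j')\le-\frac\Xi{\ln N}+C\sigma(W+W')+CN^{\beta-1}\int_{y_1}^{y_1+1}|n-n'|\,dr.\tag{34}$$

The definitions also give

$$W\le\Xi+W'+CN^{\beta-1}n(y_1-2).\tag{35}$$

**Step 5: Averaging.** Start the joint process from the product of the two stationary laws, and average its law over a long time interval. The result is a coupling of those laws. Because $F$ is bounded for fixed $N$ and $M$, the interval can be chosen so that $N^2\langle\mathcal LF\rangle\ge-1/N$.

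A single move changes $F$ by at most $C\ln N/N$. All terms of Eqs. (33) and (34) are therefore bounded by a fixed power of $N$, and the complement of $\mathcal G$ contributes negligibly. Combining Eq. (27) with Eqs. (33)–(35), we find

$$\frac{\langle\Xi\rangle}{\ln N}\le C\sigma\big(\langle\Xi\rangle+\ln^3N\big)+CN^{-\beta}.$$

Hence $\langle\Xi\rangle\le C\sigma\ln^4N$, which proves the Proposition.

## VII. The condensation transition: critical window and winner-takes-all regime

In Case A, Theorem 2(a) follows from Eq. (22). By passing to subsequences, it remains to treat two ranges within Case B. Let $j_1=\lceil\ln^2N\rceil$.

**The range $\theta_N\le\ln^3N$.** With probability tending to one, $|Y_j'|\le4\ln\ln N$ for all $1\le j\le j_1$. Within distance one of this range, $\omega'\ge c/\ln^4N$. Equation (26) then implies $\max_{j\le j_1}|Y_j-Y_j'|\le N^{-c}$ with probability tending to one.

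On this event, $x_{j_1+1}\le NS_{j_1}/j_1\le CN/\ln N$. Summing the gaps $x_i-x_{i+1}=\kappa N(Y_{i-1}-Y_i)/i$ gives

$$\frac{x_j}{\kappa N}=\sum_{i=j}^{j_1}\frac1i\ln\frac{\theta_N+U_i}{\theta_N+U_{i-1}}+o(1).\tag{36}$$

The $U_i$ have the same joint law as $k\Gamma_i/\Gamma_{k+1}$. In that representation, the term with index $i\ge2$ is at most $E_i/[i(i-1)]$, where

$$E_i=(i-1)\ln(\Gamma_i/\Gamma_{i-1}).$$

The $E_i$ are independent exponential variables of mean one, so this bound is almost surely summable. We may therefore pass to the limit term by term. This gives part (b) when $0<\theta<\infty$, part (a) when $\theta=\infty$, and Eq. (7) when $\theta=0$.

For the winner in the case $\theta=0$, we use $x_1=T_1+x_2$ and $T_1=M-M_c-\kappa NY_1$. Then

$$\frac{x_1-(M-M_c)}{\kappa N}\Rightarrow\ln\Gamma_1+\sum_{i\ge2}\frac{E_i}{i(i-1)}=\lim_{l\to\infty}\Big(\ln l-\sum_{i=2}^l\frac{E_i}i\Big).$$

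Replacing $E_i$ by $E_{i+1}$ leaves the law of this limit unchanged and turns it into $\ln\Gamma_2$. Its density is $\exp(2w-e^w)$, which completes part (c).

**The range $\theta_N>\ln^3N$.** Fix $\delta\in(0,1)$. The number of gas particles in $(Y_0-\delta,Y_0)$ is binomial with mean at least $\delta\theta_N$. With probability tending to one, it exceeds $\delta\theta_N/2$.

If also $Y_{j_1}\le Y_0-2\delta$, then each $j$ between $j_1$ and $\delta\theta_N/2$ contributes at least $c\delta/\theta_N$ to $\Xi$. This forces $\Xi\ge c\delta^2$, an event whose probability vanishes by Eq. (26). Hence $T_{j_1}/N\to0$ in probability. Since $M<M_c$, we obtain $x_1\le T_{j_1}+M/j_1=o(N)$. This proves Theorem 2.

## VIII. Concluding remarks

The rich-biased game needs two descriptions. For the bulk of the players, mean-field theory is asymptotically exact, even when a condensate is present. For the richest players, the capped totals $S_j$ behave as an ideal gas in a uniform field. The irreversible dynamics of the poor enters this gas only through the two numbers $\kappa$ and $A$.

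In this picture, the total money sets the position of a wall. At small $M$, the gas presses against the wall and the two largest fortunes are close. At large $M$, an empty interval opens between the gas and the wall, and its length is the winner's lead. The threshold $M_c$ is the point at which an unconfined gas would have, on average, one particle beyond the wall.

The leading term of $M_c$ confirms the estimate of Ref. [5]. The constant inside the logarithm is $A$, rather than the $\kappa$ produced by a sharp cutoff, and the two can be far apart. Indeed, Eq. (3) can be written as

$$\ln A=\ln g_1^*+\frac{g_1^*}\kappa+\sum_m\Big[\ln\frac{g^*_{m+1}}{g^*_m}+\frac{g^*_{m+1}}\kappa\Big].$$

For weak bias the summands are $O(g_m^{*2}/\kappa^2)$, and $\sum_mg_m^{*2}\le2\kappa$. Thus $A\to1$ while $\kappa\to\infty$ as $\phi\to1/2$.

Above the threshold, $2x_j/(\kappa N)$ has the limiting law of the time at which Kingman's coalescent [15] is reduced to $j-1$ lineages. The limit in Eq. (7) has mean $1/(j-1)$, which is Zipf's law with the winner removed. Its tail, however, is exponential, so the runners-up are not the extremes of an independent Pareto sample.

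We have not treated the smoothly varying biases of Ref. [5], for which the first identity in Eq. (9) is no longer exact. The law of the maximum below the window, and the lifetime of the winner, also remain open.

## Supplementary Material

### A. The cost of re-sorting

We prove Lemma 1. Sweep through the positions once in increasing order and once in decreasing order. Comparisons commute with thresholding, so it suffices to sort a 0–1 vector with at most one misplaced 0 and one misplaced 1. The first sweep carries the 0 past the block of ones, and the second brings the 1 back to that block.

Comparisons preserve the bound $\max_i|z_i-x_i|\le1$, which keeps $T_j$ within $2j$ of $T_j(x)$.

Write $u=z_j-z_{j+1}$. Then

$$T_{j-1}=t_0-\tfrac{j-1}2u,\qquad T_j=t_0+\tfrac{j+1}2u,$$

where $t_0$ and all other $T_l$ are symmetric in $z_j$ and $z_{j+1}$. A comparison replaces $u$ by $|u|$. This proves (a).

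Let $\Phi(u,u')$ be the sum in (b). Its mixed derivative is nonpositive, so checking the possible signs of $u$ and $u'$ gives

$$\Phi(|u|,|u'|)-\Phi(u,u')\le\Phi(u_-,u'_-)-\Phi(-u_-,-u'_-).\tag{S1}$$

Here $u_-,u_-'\le2$. Put

$$p(r)=\Psi\big(t_0+\tfrac r2u_-,\,t_0'+\tfrac r2u_-'\big),\qquad P(r)=\frac{p(r)-p(-r)}r=\int_{-1}^1p'(rs)\,ds.$$

The right side of Eq. (S1) equals $[P(j+1)-P(j-1)]/j$. Moreover,

$$|P'(r)|=\Big|\int_{-1}^1s\,[p''(rs)-p''(0)]\,ds\Big|\le\tfrac23r\sup|p'''|.$$

The right side of Eq. (S1) is therefore at most $\tfrac43\sup_{|r|\le j+1}|p'''|$.

Derivatives containing $\partial_t$ occur only if $u<0$. In that case the first argument of $\Psi$ lies within $6j$ of $T_j(x)$. The same holds for the primed variables, which proves (b).

For $j=1$, we have $t_0=t_0'=0$ and take $\Phi=\Psi$. Both terms on the right of Eq. (S1) then vanish, which proves (c).

### B. Tail bounds valid for every amount of money

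We use a drift criterion of the type introduced by Hajek [16].

*Suppose that one transfer changes $V$ by at most $CN^{-9/10}$. Suppose also that, w.o.p., either $V<1$ or $\mathcal LV\le-N^{-1/2}$. Then $V<2$ w.o.p.*

To prove it, choose $\Theta$ with $\Theta'(u)=\min(1,e^{(u-2)\ln^2N})$. Taylor's formula gives

$$\mathcal L\Theta(V)\le\Theta'(V)\big[\mathcal LV+CN^{-4/5}\ln^2N\big].$$

The left side has mean zero. The event $V<1$ and the exceptional event contribute less than any power of $1/N$. Elsewhere the bracket is at most $-N^{-1/2}/2$. Since $\Theta'=1$ on $V\ge2$, the criterion follows.

To prove Lemma 2, take

$$F=\sum_{j=j_0}^{N-1}w_jf(S_j),\qquad f(0)=0,\qquad f'(s)=\zeta(s-10)\varpi(s).$$

Here $\varpi$ is positive and increasing, with $\varpi'\le\lambda_0\varpi$ and $|\varpi''|\le\lambda_0^2\varpi$ for some $\lambda_0\le1$.

Let $\bar f(s)$ be the supremum of $|f''|+|f'''|$ over $[s-6,s+6]$. Then $\bar f\le C\lambda_0f'$ for $s\ge17$, and $\bar f\le C\varpi(0)$ otherwise.

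Terms with $x_{j+1}=0$ have $S_j=0$ and do not contribute to $\tilde{\mathcal L}F$. For the other terms we use Eq. (9) and Taylor's formula. Comparisons at $j\le j_0$ do not raise $F$, by Lemma 1(a). A comparison at $j>j_0$ raises it by at most $C\bar f(S_j)/N^3$, by Lemma 1(b). Since the total jump rate is below $N$,

$$N^2\mathcal LF\le\sum_{j\ge j_0}\big[-\eta f'(S_j)+C\bar f(S_j)\big]\le-\frac\eta2\sum_{j\ge j_0}f'(S_j)+CN\varpi(0),\tag{S2}$$

once $\lambda_0$ is fixed small enough.

First take $j_0=1$ and $\varpi=e^{\lambda_0s}$. Averaging Eq. (S2) gives

$$\sum_{j\ge1}\langle e^{\lambda_0S_j}\rangle\le CN.$$

In particular, $S_1\le\ln^2N$ w.o.p. At least $NG_m-1$ indices $j\ge1$ have $S_j\ge mG_m$. Hence $\langle G_m^2\rangle\le C/m+1/N$, which proves Lemma 2(a).

Next take

$$j_0=\lceil N^{1-\tau}\rceil,\qquad\varpi(s)=\frac1{1+e^{-\lambda_0(s-s_*)}},\qquad s_*=\frac{2\tau}{\lambda_0}\ln N,\qquad V=j_0F.$$

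A transfer changes at most two ranked fortunes, each by one unit. Since $f'\le1$, this gives $|\Delta V|\le4/N$.

Suppose that $S_1\le\ln^2N$ and $V\ge1$. The inequality $f(s)\le sf'(s)$ then implies $\sum_{j\ge j_0}f'(S_j)\ge j_0/\ln^2N$. By Eq. (S2),

$$\mathcal LV\le-cN^{-2\tau}/\ln^2N+CN^{-3\tau}\le-N^{-1/2}.$$

Thus $V<2$ w.o.p. On the other hand, $S_{2j_0}\ge s_*+10$ would give $V\ge5j_0\sum_{j=j_0}^{2j_0}w_j>2$. This proves Lemma 2(b), with $C_0=3/\lambda_0$.

### C. The fraction of broke players

We prove Eq. (19). Take the profile with $b=-3N^{-1/20}$, for which $g_m\ge|b|/\eta$, and let $\ell=\lceil N^{1/10}\rceil$.

Apply Lemma 2(b) with $\tau=1/20$, together with $x_{j+1}\le NS_j/(j+1)$. It gives $G_\ell\le|b|$ w.o.p., and hence $e_\ell=e_{\ell+1}=0$. On this event, Eq. (18) implies

$$J_\ell(\tilde G)\ge|b|e_1,\qquad J_m(\tilde G)\le Ce_1+\phi g_1(e_m-e_{m+1})-|b|e_m.$$

Set

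$$V_0=\sum_{m\le\ell}(1+\gamma m)\psi(G_m-g_m),\qquad\gamma=c|b|/\ell,$$

with $c$ small. Equation (17) and summation by parts give

$$\begin{aligned}\mathcal LV_0&\le\gamma\sum_{m<\ell}J_m(\tilde G)-(1+\gamma\ell)J_\ell(\tilde G)+C\ell N^{-1/2}\\&\le-\gamma|b|\sum_{m<\ell}e_m+CN^{-2/5}\\&\le-cN^{-1/5}V_0+CN^{-2/5}.\end{aligned}$$

The jumps of $V_0$ are $O(1/N)$, so the drift criterion applies to $V=N^{1/10}V_0$. It yields $e_1\le CN^{-1/10}$ w.o.p. Since $D\ge b-Ce_1$, Eq. (19) follows.

### D. Spacings of the gas

Let $\mu=2k/(\kappa N)$. Since $\theta_N\le k$, Eq. (25) gives $Y'_{j-1}-Y_j'\ge(U_j-U_{j-1})/(2k)$. For $i<l$, therefore,

$$x_i'-x_l'\ge\frac{U_{l-1}-U_{i-1}}{\mu l}.\tag{S3}$$

The numerator has the law of $U_{l-i}$. It follows that

$$\begin{aligned}\langle\nu_i\rangle&\le2\sum_{r=1}^k\big[\mathbb P(U_r\le2\mu i)+\mathbb P(U_r\le2\mu r)\big]\\&\le4\mu i+2\sum_{r\ge1}(2e\mu)^r\le C\mu i,\end{aligned}$$

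where we used $\mathbb P(U_r\le t)\le\binom kr(t/k)^r$.

Binomial tail bounds show that, w.o.p., $U_j\ge j/2$ for all $j\ge\ln^2N$, and $U_k-U_{k/2}\ge k/4$. The first of these gives the bounds on $Y'_{k/2}$ and $\omega(Y_j')$ in Eq. (29). The second, with Eq. (S3), gives $x'_{k/2}-x'_{k+1}\ge1/(8\mu)\ge1$.
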